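\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Qsym}{Qsym}
\DeclareMathOperator{\pt}{pt}

\begin{document}
\title{Skeleta of Polytopes, Quasi-symmetric functions\\ and the Ring of Flag Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buchstaber and Erokhovets on the generalized $f$-polynomial: its image over the integers is defined by explicit functional equations, and over the rationals this image is a free polynomial algebra whose graded components have Fibonacci dimensions. We show that the faces of codimension at least two of an integer combination of polytopes can be prescribed arbitrarily. One induction then gives both the image and its rank, and another gives the presentation of the algebra of face operators. Freeness is proved by differentiating a relation of least degree. The only theorem on polytopes that we quote is the Euler formula. The argument also works modulo every prime, so the image is a polynomial ring already over the integers.
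\end{abstract}

\section{Introduction}

The flag numbers of a convex polytope count its chains of faces of given dimensions. V.~M.~Buchstaber and N.~Erokhovets \cite{BE1} (see also \cite{BE2}) collected them into the generalized $f$-polynomial, a ring homomorphism
$$
f\colon\mathcal{P}\to\Qsym[t_1,t_2,\dots][\alpha]
$$
from the ring of polytopes to quasi-symmetric functions. Their main result \cite[Theorems 2 and 4]{BE1} has two parts.
\begin{itemize}
\item The ring $f(\mathcal P)$ consists of all integer solutions of the functional equations (\ref{E1}) and (\ref{E2}) below. Its rank in degree $n$ is the Fibonacci number $c_n$, where $c_0=c_1=1$.
\item The ring $f(\mathcal P)\otimes\mathbb Q$ is a free polynomial algebra.
\end{itemize}
They also present the algebra $\mathcal D$ of face operators by generators and relations \cite[Theorem 1]{BE1}. We prove all three statements starting from the Euler formula.

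In \cite{BE1} the first part rests on the method of M.~Bayer and L.~Billera \cite{BB}: all flag numbers are expressed through $c_n$ special ones, and a $c_n\times c_n$ matrix of flag numbers is shown to have determinant $1$. Another basis of polytopes was found by G.~Kalai \cite{Kalai}. The shortest earlier approach we know is that of L.~Billera, R.~Ehrenborg and M.~Readdy \cite{BER}. It needs the identification of the solutions of the Bayer-Billera relations with $cd$-polynomials \cite{BK}, and the formulas for the $cd$-index of a pyramid and a prism \cite{ER}. For the second part, \cite{BE1} identifies $\mathcal D\otimes\mathbb Q$ with a free Lie-Hopf algebra (compare \cite{BLiu}), locates $f(\mathcal P)$ inside $\mathcal D^*[\alpha]$, and applies the theorem on Lyndon words in shuffle algebras.

Two observations make these steps unnecessary. The first is that spanning can be proved in $\mathcal P$ itself, where one only has to list faces. If $d_k$ takes the sum of the faces of codimension $k$, then $d_2p,\dots,d_np$ can be prescribed arbitrarily for an integer combination $p$ of $n$-polytopes. A solution $g$ of the equations is determined by the corresponding data $d_2g,\dots,d_ng$ and one constant, so induction on $n$ finishes the proof. We never compute the flag vector of a cone or a bipyramid. The second observation is that the ring obtained by setting $\alpha=0$ need not be identified. It is stable under the $d_k$, and this alone makes it free.

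Several ingredients have earlier sources, although we prove all that we use. The comparison of a bipyramid over a cone with a cone over a bipyramid goes back to \cite{BB}. Our identity (\ref{BC}) is a form of the formula for $\Phi(t)[B,C]$ in \cite[Section 7]{BE1}, where it is not applied to these theorems. Division by $\alpha^2$ is taken from \cite[Section 12]{BE1}. The proof of Lemma \ref{free} adapts the classical argument behind the theorems of Hopf, Leray and Borel \cite[Section 7]{MM}; for general results on coideal subalgebras in characteristic zero see \cite{Zh}. The passage from prime fields to $\mathbb Z$ is that of A.~Baker and B.~Richter \cite[Section 2.1]{BR}.

The material is arranged as follows.

Sections 2 and 3 fix the notation for polytopes and quasi-symmetric functions.

In Section 4 we construct combinations of polytopes with prescribed faces.

Section 5 gives the presentation of $\mathcal D$. The later sections do not depend on it.

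In Section 6 we find the image of $f$ and its rank.

In Section 7 we prove freeness over $\mathbb Q$ and every $\mathbb F_p$, and deduce it over $\mathbb Z$. We do not know an earlier proof of the integral statement. A related product formula for the same ring is announced by J.~Fine in \cite{F}.

\section{The Ring of Polytopes}

\begin{defin}
Let $\mathcal P^n$ be the free abelian group on the combinatorial types of $n$-dimensional convex polytopes. The direct product makes $\mathcal P=\bigoplus_{n\geqslant0}\mathcal P^n$ a graded ring with unit $\pt$. For an $n$-polytope $P$ let $d_kP$ be the sum of its nonempty faces of dimension $n-k$, and put
$$
\Phi(t)=\sum_{k\geqslant0}d_kt^k,\qquad \xi_\alpha P=\alpha^n .
$$
\end{defin}

Both $\Phi(t)$ and $\xi_\alpha$ are ring homomorphisms, since the nonempty faces of a product are the products of nonempty faces. They are extended linearly over all auxiliary variables.

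Every interval of a face lattice is again a face lattice, so the Euler formula (see \cite{Z}) takes the form
\begin{equation}\label{Euler}
\sum_{F\subseteq G\subseteq P}(-1)^{\dim G}=0
\end{equation}
for every face $F\ne P$, including the empty face of dimension $-1$.

\begin{prop}\label{rel}
We have $\Phi(-t)\Phi(t)=1$ and $\xi_{-\alpha}\Phi(\alpha)=\xi_\alpha$.
\end{prop}
\begin{proof}
A nonempty face $F$ enters $\Phi(-t)\Phi(t)P$ with the coefficient
$$
t^{\dim P-\dim F}\sum_{F\subseteq G\subseteq P}(-1)^{\dim G-\dim F},
$$
which vanishes unless $F=P$. The second identity is (\ref{Euler}) for $F=\varnothing$.
\end{proof}

\section{Quasi-Symmetric Functions}

Let $K$ be one of the rings $\mathbb Z$, $\mathbb Q$, $\mathbb F_p$.

\begin{defin}
For $0\leqslant m\leqslant\infty$ let $\mathcal Q_m$ be the ring $\Qsym[t_1,\dots,t_m][\alpha]$ with coefficients in $K$, graded by total degree. Its basis over $K[\alpha]$ consists of $1$ and the functions
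$$
M_{(j_1,\dots,j_l)}=\sum_{i_1<\dots<i_l}t_{i_1}^{j_1}\cdots t_{i_l}^{j_l},\qquad 1\leqslant l\leqslant m,\quad j_1,\dots,j_l\geqslant1 .
$$
\end{defin}

Three properties are visible on this basis.
\begin{itemize}
\item[(a)] If we set $t_i=0$ and renumber the other variables in order, the result does not depend on $i$.
\item[(b)] An element that does not involve $t_1$ belongs to $K[\alpha]$.
\item[(c)] The restriction $\mathcal Q_\infty\to\mathcal Q_m$, which sets $t_i=0$ for $i>m$, is bijective in degrees at most $m$.
\end{itemize}

\begin{defin}
For $m\geqslant 1$ define $d_k\colon\mathcal Q_m\to\mathcal Q_{m-1}$ by expansion in the first variable:
$$
g(\alpha,t,t_1,t_2,\dots)=\sum_{k\geqslant0}t^k\,(d_kg)(\alpha,t_1,t_2,\dots).
$$
\end{defin}

For $k\geqslant1$ the operator $d_k$ sends $M_{(k,j_2,\dots,j_l)}$ to $M_{(j_2,\dots,j_l)}$ and kills the other basis elements. On $\mathcal Q_\infty$ the operator $d_0$ is the identity.

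\section{Prescribed Skeleta}

\begin{prop}\label{skel}
For every $n\geqslant0$ the mapping
$$
\sigma\colon\mathcal P^n\to\mathbb Z\oplus\mathcal P^0\oplus\dots\oplus\mathcal P^{n-2},\qquad
\sigma(p)=(\xi_1p,\;d_np,\;\dots,\;d_2p),
$$
is surjective. (For $n\leqslant1$ the target is $\mathbb Z$.)
\end{prop}
\begin{proof}
We may assume $n\geqslant2$. For a nonempty polytope $P$ let $\partial P\in\mathbb Z\varnothing\oplus\mathcal P$ be the sum of all its faces other than $P$, the empty face included. If we identify $\mathbb Z$ with $\mathbb Z\varnothing$, then $\sigma(p)$ is $\partial p$ with the facets omitted.

Let $CP$ be the cone and $BP$ the bipyramid over $P$, and put $C\varnothing=\pt$. The boundary of $CP$ consists of the base $P$, the faces $F\ne P$, and one cone over each such $F$. The boundary of $BP$ consists of the faces $F\ne P$ and two cones over each of them. Thus on $\mathcal P$
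$$
\partial C=(1+C)\partial+1,\qquad \partial B=(1+2C)\partial .
$$
Since $1+C$ and $1+2C$ commute, it follows that
\begin{equation}\label{BC}
\partial(BC-CB)=1+2C-B .
\end{equation}
Let $Q$ be a polytope of dimension $k$, $0\leqslant k\leqslant n-2$. By (\ref{BC}) the element $p=(BC-CB)Q$ of degree $k+2$ satisfies
\begin{equation}\label{lead}
\partial p=Q+(\text{terms of dimension greater than }\dim Q).
\end{equation}
This property passes from $p$ to $Cp$, because $\partial Cp=\partial p+C\partial p+p$. Hence it holds for
$$
p=C^{\,n-k-2}(BC-CB)Q\in\mathcal P^n .
$$
For $Q=\varnothing$ any $n$-polytope $p$ satisfies (\ref{lead}). By descending induction on $\dim Q$, every basis element $Q$ of the target lies in the image of $\sigma$.
\end{proof}

\begin{example}
Let $n=3$. For $Q=\varnothing$, a point, and the segment $I$ we obtain
\begin{align*}
\sigma(\Delta^3)&=(1,\;4\pt,\;6I),\\
\sigma(CI^2-\Delta^3)&=(0,\;\pt,\;2I),\\
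\sigma(B\Delta^2-CI^2)&=(0,\;0,\;I).
\end{align*}
\end{example}

\section{Structure of $\mathcal D$}

Let $\mathcal D$ be the ring of operators on $\mathcal P$ generated by the $d_k$. Let $\mathcal Z=\mathbb Z\langle Z_1,Z_2,\dots\rangle$ be the Leibnitz-Hopf algebra, with $Z_0=1$, $\deg Z_n=n$ and $\Delta Z_n=\sum_{i+j=n}Z_i\otimes Z_j$. Denote by $J$ the two-sided ideal generated by the elements
$$
r_n=\sum_{i+j=n}(-1)^iZ_iZ_j,\qquad n\geqslant1 .
$$

\begin{thm}\label{D}
The correspondence $Z_k\mapsto d_k$ induces an isomorphism of Hopf algebras $\mathcal Z/J\simeq\mathcal D$, where $\Delta d_n=\sum_{i+j=n}d_i\otimes d_j$ and the antipode is $\chi(d_k)=(-1)^kd_k$.
\end{thm}
\begin{proof}
By Proposition \ref{rel} the ideal $J$ acts on $\mathcal P$ by zero. Call a word in the letters $Z_k$, $k\geqslant 1$, \emph{reduced} if $Z_1$ occurs nowhere except possibly in the first place. Modulo $J$ we have $Z_1Z_1=2Z_2$ and
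$$
Z_kZ_1=(-1)^kZ_1Z_k+(\text{words without }Z_1),\qquad k\geqslant2 .
$$
These rules either decrease the number of letters $Z_1$ or move one of them to the left. So the reduced words span $\mathcal Z/J$.

We show by induction on $n$ that a combination $z$ of reduced words of degree $n$ that annihilates $\mathcal P^n$ is zero. For $n\leqslant1$ this is clear, as $d_1I=2\pt$. For $n\geqslant2$ write $z=\sum_{k=2}^nz_kZ_k$, where the $z_k$ are combinations of reduced words. Given $k\geqslant2$ and $q\in\mathcal P^{n-k}$, Proposition \ref{skel} provides $p\in\mathcal P^n$ with $d_kp=q$ and $d_jp=0$ for all other $j\geqslant2$. Then $z_kq=zp=0$, and so $z_k=0$ by induction. Thus $\mathcal Z/J\simeq\mathcal D$ as rings.

Finally, the series $Z(t)=\sum Z_kt^k$ satisfies $\Delta Z(t)=Z(t)\otimes Z(t)$. The same then holds for $Z(-t)Z(t)=1+\sum_{n\geqslant1}r_nt^n$, so $\Delta$ descends to $\mathcal Z/J$. The quotient is a connected graded bialgebra, hence a Hopf algebra. Its antipode takes $\Phi(t)$ to $\Phi(t)^{-1}=\Phi(-t)$.
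\end{proof}

\section{Image of the Generalized $f$-polynomial}

\begin{defin}
For finite $m$ put $f_m=\xi_\alpha\Phi(t_m)\cdots\Phi(t_1)$. On an $n$-polytope $P$ this gives
\begin{equation}\label{flag}
f_m(P)=\sum_{S=\{a_1<\dots<a_l\}\subseteq\{0,\dots,n-1\}}f_S(P)\,\alpha^{a_1}M_{(n-a_l,\,\dots,\,a_2-a_1)} .
\end{equation}
Here $f_S(P)$ is the number of chains of faces with the set of dimensions $S$, the term with $S=\varnothing$ is $\alpha^n$, and the terms with $l>m$ vanish. For $m=\infty$ formula (\ref{flag}) defines the \emph{generalized $f$-polynomial} $f=f_\infty$.
\end{defin}

It follows from the definition that $f_m\colon\mathcal P\otimes K\to\mathcal Q_m$ is a ring homomorphism and that
\begin{equation}\label{comm}
d_kf_m(p)=f_{m-1}(d_kp),\qquad f_m(p)(1,0,\dots,0)=\xi_1p .
\end{equation}

\begin{defin}
For $1\leqslant m<\infty$ let $L_m\subseteq\mathcal Q_m$ consist of the solutions $g$ of the equations
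\begin{gather}
g\big|_{t_q=t,\;t_{q+1}=-t}=g\big|_{t_q=t_{q+1}=0},\qquad 1\leqslant q<m,\label{E1}\\
g(-\alpha,t_1,\dots,t_{m-1},\alpha)=g(\alpha,t_1,\dots,t_{m-1},0).\label{E2}
\end{gather}
Put $L_0=\mathcal Q_0$, and let $L_\infty$ consist of the functions whose restrictions lie in $L_m$ for all finite $m$. We write $L_m^n$ for the component of degree $n$.
\end{defin}

Each $L_m$ is a graded subalgebra, and it contains the image of $f_m$ by Proposition \ref{rel}. Moreover $d_kL_m\subseteq L_{m-1}$, since the equations that make no substitution for $t_1$ hold separately for the coefficient of each power of $t_1$.

\begin{thm}\label{image}
For $n\leqslant m\leqslant\infty$ we have $f_m(\mathcal P^n\otimes K)=L_m^n$, and this is a free $K$-module of rank $c_n$.
\end{thm}
\begin{proof}
By (c) it is enough to treat finite $m$. We use induction on $n$, the case $n=0$ being trivial. For $n\geqslant1$ consider the counterpart of $\sigma$:
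$$
\theta\colon L_m^n\to K\oplus L_{m-1}^0\oplus\dots\oplus L_{m-1}^{n-2},\qquad
\theta(g)=\bigl(g(1,0,\dots,0),\;d_ng,\;\dots,\;d_2g\bigr).
$$

\begin{lemma}\label{inj}
The mapping $\theta$ is injective.
\end{lemma}
\begin{proof}
Let $\theta(g)=0$, so that $g$ has degree at most $1$ in $t_1$. We claim that $u=d_1g$ lies in $K[\alpha]$. For $m=1$ there is nothing to prove. For $m\geqslant2$ we display only the first two $t$-variables of $g$ and the first one of $u$. By (a),
$$
g(x,y)=g(0,y)+xu(y)=g(y,0)+xu(y)=g(0,0)+yu(0)+xu(y).
$$
Now (\ref{E1}) gives $u(-x)=u(0)$, and the claim follows from (b).

So $u=\lambda\alpha^{n-1}$ with $\lambda\in K$. The difference $g-\lambda\alpha^{n-1}M_{(1)}$ does not involve $t_1$ and has no term $\alpha^n$, hence it is zero by (b). Equation (\ref{E2}) at $t_1=\dots=t_{m-1}=0$ then gives $\lambda=0$.
\end{proof}

By induction $L_{m-1}^j=f_{m-1}(\mathcal P^j\otimes K)$ for $j\leqslant n-2$. Therefore Proposition \ref{skel} and (\ref{comm}) show that $\theta\circ f_m$ is surjective. Since $\theta$ is injective, $\theta$ is an isomorphism and $f_m$ maps onto $L_m^n$. In particular $L_m^n$ is free of rank $1+c_0+\dots+c_{n-2}=c_n$.
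\end{proof}

The theorem in \cite{BE1} also asserts that the equations are equivalent to those of Bayer and Billera. We do not use this, but include the verification. Write an element $g\in\mathcal Q_m$ of degree $n$ in the form (\ref{flag}) with coefficients $g_S$, and agree to ignore $-1$ and $n$ in subscripts.

\begin{prop}
For $m\geqslant n$ equations (\ref{E1}) and (\ref{E2}) are equivalent to the generalized Dehn-Sommerville relations
\begin{equation}\label{DS}
\sum_{j=a}^{b}(-1)^{j-a}g_{S\cup\{j\}}=0,
\end{equation}
where $a<b$ are consecutive elements of $S\cup\{-1,n\}$.
\end{prop}
\begin{proof}
In (\ref{E1}) the monomials without $t$ agree automatically. The exponents of a monomial containing $t$ determine a set $S$ and consecutive elements $0\leqslant a<b$ of $S\cup\{n\}$, with $b-a$ the exponent of $t$. This monomial comes from the terms of $g$ containing $t_q^{b-j}t_{q+1}^{j-a}$, $a\leqslant j\leqslant b$, so its coefficient is the left side of (\ref{DS}).

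A monomial in (\ref{E2}) determines a set $S$, with $b=\min(S\cup\{n\})$ the exponent of $\alpha$. On the left it comes from the terms containing $\alpha^jt_m^{b-j}$, $0\leqslant j\leqslant b$, and on the right it has the coefficient $g_S$. This gives (\ref{DS}) with $a=-1$.

Relation (\ref{DS}) is trivial for $b=a+1$. Otherwise $|S|\leqslant n-1\leqslant m-1$, so there are enough variables for it to arise from one of these monomials.
\end{proof}

\section{Multiplicative Structure}

\begin{thm}\label{poly}
Let $K=\mathbb Q$ or $\mathbb F_p$. Then $L=L_\infty=f(\mathcal P\otimes K)$ is a free polynomial algebra on homogeneous generators.
\end{thm}
\begin{proof}
Let $A$ be the image of $L$ under the substitution $\alpha=0$. It is a graded algebra of quasi-symmetric functions, and $d_kA\subseteq A$ for all $k$. Denote by $A_+$ its part of positive degree. Choose homogeneous $y_1,y_2,\ldots\in A_+$ of nondecreasing degrees that represent a basis of $A_+/A_+^2$. They generate $A$.

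\begin{lemma}\label{free}
The elements $y_i$ are algebraically independent.
\end{lemma}
\begin{proof}
Otherwise let $F(y_1,y_2,\dots)=0$, where $F(Y_1,Y_2,\dots)\ne0$ is homogeneous of the least possible degree $N$, with $\deg Y_i=\deg y_i$. If all partial derivatives of $F$ are zero, then $K=\mathbb F_p$ and $F=G^p$. As $A$ has no zero divisors, $G$ is then a relation of smaller degree. So there is a largest $r$ with $\partial F/\partial Y_r\ne0$.

Let $\lambda\colon A\to K$ be the linear function that equals $1$ on $y_r$ and vanishes on $1$, on $A_+^2$, and on the other $y_i$. It vanishes in degrees less than $\deg y_r$ and satisfies $\lambda(gh)=\lambda(g)h(0)+g(0)\lambda(h)$. For $g\in A$ the expansion
$$
g(s_1,\dots,s_N,t_1,t_2,\dots)=\sum_{j_1,\dots,j_N\geqslant0}s_1^{j_1}\cdots s_N^{j_N}\;d_{j_N}\cdots d_{j_1}g
$$
has coefficients in $A$. Apply $\lambda$ to each of them and call the result $\delta g\in K[s_1,\dots,s_N]$. The expansion is multiplicative in $g$, so
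$$
\delta(gh)=(\delta g)\,\bar h+\bar g\,(\delta h),\qquad\text{where }\ \bar g=g(s_1,\dots,s_N,0,0,\dots).
$$
In the expansion of $y_i$ the coefficient of $1$ is $y_i$, and the other coefficients have smaller degree. Hence $\delta y_r=1$, and $\delta y_i=0$ for $i<r$. By the choice of $r$,
$$
0=\delta\bigl(F(y)\bigr)=\sum_i\frac{\partial F}{\partial Y_i}(\bar y)\,\delta y_i=\frac{\partial F}{\partial Y_r}(\bar y).
$$
By (c) the polynomial $\partial F/\partial Y_r$ is a relation among the $y_i$. Its degree is less than $N$, a contradiction.
\end{proof}

It remains to restore $\alpha$. Put $\beta=\alpha$ if $K=\mathbb F_2$, and $\beta=\alpha^2$ otherwise. The substitutions in (\ref{E1}) and (\ref{E2}) fix $\beta$. So $\beta\in L$, and $\beta h\in L$ implies $h\in L$.

We claim that the kernel of $L\to A$ is $\beta L$. An element of the kernel has the form $\alpha h$ with $h\in\mathcal Q_\infty$, which settles the case $K=\mathbb F_2$. In the other cases divide equation (\ref{E2}) for $\alpha h$ by $\alpha$ and set $\alpha=0$. This gives $2h(0,t_1,\dots,t_{m-1},0,\dots)=0$ for all $m$. So $\alpha$ divides $h$, and the claim follows.

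Lift the $y_i$ to homogeneous elements $x_i\in L$. By the claim, each homogeneous element of $L$ is a polynomial in the $x_i$ plus $\beta$ times an element of $L$ of smaller degree. Thus $\beta,x_1,x_2,\dots$ generate $L$. A nonzero relation among them, divided by the largest possible power of $\beta$, would give at $\alpha=0$ a nonzero relation among the $y_i$. By Lemma \ref{free} there is none.
\end{proof}

For $K=\mathbb Q$ we have $L=f(\mathcal P)\otimes\mathbb Q$. Together with Theorem \ref{image} for $K=\mathbb Z$, this completes the proof of the theorem of Buchstaber and Erokhovets. Counting dimensions gives their product formula
\begin{equation}\label{prod}
\frac1{1-t-t^2}=\sum_{n\geqslant0}c_nt^n=\prod_{i\geqslant1}\frac1{(1-t^i)^{k_i}},
\end{equation}
where $k_i$ is the number of generators of degree $i$. Since $k_i\leqslant c_i$, the product converges absolutely for $|t|<\frac{\sqrt5-1}{2}$.

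\begin{cor}
The ring $f(\mathcal P)$ is a polynomial ring over $\mathbb Z$ with $k_n$ generators of degree $n$.
\end{cor}
\begin{proof}
Put $R=f(\mathcal P)$, and let $K=\mathbb Q$ or $\mathbb F_p$. The surjection $R\otimes K\to f(\mathcal P\otimes K)$ is an isomorphism, since by Theorem \ref{image} both sides have dimension $c_n$ in degree $n$. Formula (\ref{prod}) determines the numbers $k_n$, so they do not depend on $K$. Thus the component of degree $n$ of $R_+/R_+^2$ is a finitely generated abelian group that has dimension $k_n$ after tensoring with $\mathbb Q$ and with every $\mathbb F_p$. It is therefore free of rank $k_n$.

Lifting bases of these groups, we obtain a surjection from a graded polynomial ring over $\mathbb Z$ onto $R$. By (\ref{prod}) the two rings have equal ranks in each degree, so it is an isomorphism.
\end{proof}

\end{document}
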